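\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}

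\title[Elliptic surfaces with arbitrary singular fibers]
{Mori dream Jacobian elliptic surfaces with arbitrary singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon X\to\PP^1$ be a complex Jacobian elliptic surface with
$\chi=\chi(\OO_X)\ge3$ and finite Mordell--Weil group. Laface and Li gave
criteria for $X$ to be a Mori dream surface, assuming that the reducible
fibers have types $I_{2m}$ and that the zero section and the fiber components
generate the Mori cone. We remove both assumptions. For arbitrary Kodaira
fibers we define an integer $M$ and prove five sufficient conditions, with
bounds $\chi+1$, $\chi+2$, $(3\chi+1)/2$, $2\chi$ and $2\chi+1$ for $M$. Each
becomes an equivalence when suitable fibers occur. In the range $M\le2\chi$,
which contains all surfaces satisfying the cone assumption, we classify the
root lattices that force the Mori dream property. They are the sums of $A_1$,
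$D_{2m}$, $E_7$, $E_8$, the lattices with $M\le\chi+1$, and those with
$M=\chi+2$ and no summand $A_{2m}$, $D_{2m+1}$, $E_6$. For every other lattice
in this range the general surface is not a Mori dream surface.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective surface with $q=0$ is a Mori dream surface, in the sense
of Hu and Keel \cite{HK00}, if its Cox ring is finitely generated. By
\cite[Corollary~2.6]{AHL10}, this amounts to asking that finitely many curves
generate the Mori cone and that all nef divisors be semiample. Examples of
Kodaira dimension one were found by Laface, Li and Liu \cite{LLL26} among
Jacobian elliptic surfaces. Their work and its sequels \cite{LL26a,LL26b}
deal almost entirely with multiplicative fibers. Here we allow every Kodaira
type.

Throughout, $\pi\colon X\to\PP^1$ is a relatively minimal elliptic surface over
$\C$ with zero section $C_0$, fiber class $F$ and $\chi=\chi(\OO_X)\ge3$. Then
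$C_0^2=-\chi$ and $K_X\sim(\chi-2)F$. Its reducible fibers are
$F_1,\dots,F_s$, with $s\ge1$, and they lie over $p_1,\dots,p_s$. We write
$\cC_\pi$ for the cone spanned by $C_0$ and the components of the $F_i$.
Sections are negative curves, so a Mori dream surface has finite Mordell--Weil
group.

Table~\ref{table} attaches numbers $\delta_i$ and
$m_i=\lfloor2\delta_i\rfloor$ to $F_i$; its last column is explained in
Section~\ref{sec:covers}. Put
\[
 \delta(\pi)=\sum_i\delta_i,\qquad M=\sum_i m_i .
\]
We call $F_i$ \emph{even} if $\delta_i=m_i/2$, and \emph{odd} otherwise. We
call it \emph{symmetric} if the fiberwise inversion $\iota$ preserves each of
its components. The symmetric types are $I_2$, $III$, $I_{2m-4}^*$, $III^*$
and $II^*$. The table shows that
\begin{equation}\label{eq:ratio}
 \tfrac12m_i\le\delta_i\le\tfrac23m_i,
\end{equation}
with equality on the right only for $A_2$ and $E_6$.

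\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c}
 &fiber&lattice&$m_i$&$\delta_i$&orders of $a_2,a_4,a_6$\\ \hline
even&$I_{2m}$&$A_{2m-1}$&$m$&$m/2$&$0,\,m,\,2m$\\
&$III$&$A_1$&$1$&$1/2$&$1,\,1,\,2$\\
&$I^*_{2m-4}$&$D_{2m}$&$m$&$m/2$&$1,\,m,\,2m$\\
&$III^*$&$E_7$&$3$&$3/2$&$2,\,3,\,6$\\
&$II^*$&$E_8$&$2$&$1$&$2,\,4,\,5$\\ \hline
odd&$I_{2m+1}$&$A_{2m}$&$m$&$m(m+1)/(2m+1)$&$0,\,m,\,2m$\\
&$IV$&$A_2$&$1$&$2/3$&$1,\,2,\,2$\\
&$I^*_{2m-3}$&$D_{2m+1}$&$m$&$(2m+1)/4$&$1,\,m+1,\,2m$\\
&$IV^*$&$E_6$&$2$&$4/3$&$2,\,3,\,4$
\end{tabular}
\medskip
\caption{Invariants of the reducible fibers.}\label{table}
\end{table}

For fibers of type $I_n$, it is shown in \cite[Theorem~1.1]{LLL26} that
$\cC_\pi=\NE(X)$ exactly when $\delta(\pi)\le\chi$. Within this range, Laface
and Li obtained the following result.

\begin{theorem}[{\cite[Theorem~1.4]{LL26a}}]\label{thm:LL}
Suppose that the Mordell--Weil group is finite, that $\delta(\pi)\le\chi$, and
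that each $F_i$ has type $I_{2m_i}$. Then nef isotropic divisors are semiample.
The surface $X$ is a Mori dream surface if all $m_i=1$ or if $M\le\chi+2$. It
is not one if $M-m_i>\chi$ for some $m_i\ge2$.
\end{theorem}

They later proved the Mori dream property for fibers $I_{n_i}$ with
$\sum n_i\le2\chi+4$, and for at most $2\chi+1$ fibers, all of type $I_2$
\cite[Theorems~1.4 and~1.6]{LL26b}. For additive fibers, the results known to
us concern a single reducible fiber. The Mori dream property holds for type
$III$ in Picard number three \cite{LLL26}, and the Mori cone is simplicial
when $\rho(X)\le\chi$ \cite{Li26}. This leaves the following question.

\begin{problem}\label{prob}
Which configurations of reducible fibers, of any Kodaira types, force a
surface with finite Mordell--Weil group to be a Mori dream surface?
\end{problem}

Our first theorem extends Theorem~\ref{thm:LL} to all fiber types. Parts
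(b)--(d) make no assumption on $\delta(\pi)$.

\begin{theorem}\label{thm:main}
Let $\pi\colon X\to\PP^1$ be a Jacobian elliptic surface with $\chi\ge3$,
finite Mordell--Weil group and at least one reducible fiber.
\begin{enumerate}
\item[(a)] One has $\cC_\pi=\NE(X)$ if and only if $\delta(\pi)\le\chi$.
Suppose that $\delta(\pi)=\chi$ and that no fiber has type $IV$ or $IV^*$.
Then all nef isotropic divisors are semiample if and only if all $F_i$ are
even.
\item[(b)] $X$ is a Mori dream surface in each of the following cases:
\begin{enumerate}
\item[(b1)] $M\le\chi+1$;
\item[(b2)] all $F_i$ are even and $M\le\chi+2$;
\item[(b3)] all $F_i$ have type $IV$ and $2M\le3\chi+1$;
\item[(b4)] all $F_i$ are symmetric and $M\le2\chi$;
\item[(b5)] all $F_i$ are symmetric, none has type $II^*$, and $M\le2\chi+1$.
\end{enumerate}
\item[(c)] If $X$ is a Mori dream surface, then:
\begin{enumerate}
\item[(c1)] $M\le\chi+1$ if some fiber has type $I_n^*$ with $n$ odd and
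$n\le4\chi-3$;
\item[(c2)] $M\le\chi+m_i$ if $F_i$ has type $I_n$ with $n\ge3$;
\item[(c3)] $2M\le3\chi+m_i$ if $F_i$ has type $IV$ or $IV^*$;
\item[(c4)] $M\le2\chi$ if at least four fibers have type $II^*$;
\item[(c5)] $M\le2\chi+1$ if at least four fibers have types $I_{n_i}^*$ with
$n_i$ even.
\end{enumerate}
\item[(d)] Suppose that $X$ is a Mori dream surface with a fiber of type $IV$,
$IV^*$ or $I_n$, $n\ge3$. Then $M\le2\chi$, unless $\pi$ is semistable and has
a section of order at least three.
\end{enumerate}
\end{theorem}

\begin{remark}
By (c), each of the five bounds in (b) is an exact threshold. The bound in
(b1) is necessary as soon as there is a fiber $I_3$ or a fiber as in (c1). The
bound in (b2) is necessary if there is a fiber $I_4$, and the one in (b3) is
always necessary. Those in (b4) and (b5) are necessary under the hypotheses of
(c4) and (c5), respectively. The two criteria of \cite{LL26b} quoted above are
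contained in (b1), (b2) and (b5).
\end{remark}

Our second theorem solves Problem~\ref{prob}, at the level of root lattices,
for $M\le2\chi$. By \eqref{eq:ratio} this includes the whole range
$\delta(\pi)\le\chi$. Let $R$ be the sum of the root lattices of the $F_i$;
it determines $M$. Denote by $\cF_R$ the family of surfaces with given $\chi$
and $R$ which have no fiber of type $III$ or $IV$. These two types are
degenerations of $I_2$ and $I_3$ with the same lattices.

\begin{theorem}\label{thm:lattice}
Let $\chi\ge3$, and let $R\neq0$ be a root lattice with $M\le2\chi$. Then
$\cF_R$ is nonempty and irreducible, and its very general member has finite
Mordell--Weil group. The following conditions are equivalent.
\begin{enumerate}
\item Every Jacobian elliptic surface over $\PP^1$ with invariants $\chi$, $R$
and finite Mordell--Weil group is a Mori dream surface.
\item The very general member of $\cF_R$ is a Mori dream surface.
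\item Either $R$ is a sum of lattices $A_1$, $D_{2m}$, $E_7$, $E_8$; or
$M\le\chi+1$; or $M=\chi+2$ and $R$ has no summand $A_{2m}$, $D_{2m+1}$
$(m\ge2)$ or $E_6$.
\end{enumerate}
If \textup{(3)} fails, a Zariski dense open subset of $\cF_R$ contains no Mori
dream surface.
\end{theorem}

\begin{remark}
The lattice $R=E_8^{\oplus\chi}$ gives Mori dream surfaces with
$\delta(\pi)=\chi$ and $\rho(X)=8\chi+2$ for every $\chi\ge3$. As
$\rk R\le4M$, this is the largest Picard number in the range
$\delta(\pi)\le\chi$. Semistable surfaces in that range have
$\rho(X)\le4\chi+1$.
\end{remark}

We do not classify all Mori dream Jacobian elliptic surfaces. When (3) fails,
Theorem~\ref{thm:lattice} says nothing about special members of $\cF_R$. When
$M>2\chi$ and an additive fiber occurs, Theorem~\ref{thm:main}(d) reduces the
classification to the following problem, which we solve only in part.

\begin{problem}
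Determine the Mori dream surfaces with $M>2\chi$ whose root lattice is a sum
of lattices $A_1$, $D_n$, $E_7$ and $E_8$.
\end{problem}

Several ideas below come from earlier work. The description of the dual of
$\cC_\pi$ follows \cite{LLL26}, and the induction in
Proposition~\ref{prop:fg} follows \cite[Theorem~1.3]{LL26b}.
Proposition~\ref{prop:log} develops the observation of \cite{LL26a} that the
subleading Weierstrass coefficient of a section has degree at most $\chi$. The
use of Kloosterman's theorem is modeled on \cite{LLL26,LL26a}. Case (b4)
essentially concerns the rational surface $X/\iota$, and should be compared
with the results of \cite{GMM24} on rational surfaces with a very negative
section. Theorem~\ref{thm:lattice} is an analogue of Nikulin's classification
of the Picard lattices of K3 surfaces with finite automorphism group
\cite{Nik83}.

Section~\ref{sec:prelim} describes the fibration cone and some birational
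models of $X$. Section~\ref{sec:positive} constructs sections, and
Section~\ref{sec:negative} finds the obstructions and completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:lattice} is proved in
Section~\ref{sec:lattice}.

\section{The fibration cone and Weierstrass models}\label{sec:prelim}

The Mordell--Weil group is assumed finite in
Sections~\ref{sec:prelim}--\ref{sec:negative}, except in
Section~\ref{sec:covers}, where this is not needed. Standard facts on elliptic
surfaces can be found in \cite{SS19}.

\subsection{Supporting classes}
Let $\Theta_i$ be the component of $F_i$ meeting $C_0$, and let $\mu_T$ be the
multiplicity of a component $T$ of $F_i$. For $T\ne\Theta_i$, let $\omega_T$
be the $\Q$-divisor supported on the nonidentity components of $F_i$ which has
degree $-1/\mu_T$ on $T$ and degree zero on the other nonidentity components.
It is effective, and $\omega_T\cdot\Theta_i=1$. Set $\omega_{\Theta_i}=0$ and
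\[
 \delta(T)=-\omega_T^2,\qquad P_T=\delta(T)F_i-\omega_T .
\]
The coefficient of $T$ in $P_T$ is zero, and $P_T$ has nonpositive degree on
all other components of $F_i$. Those components form a negative definite
configuration. Hence $P_T$ is effective and $C_0+P_T$ has connected support.
Note that $P_T\cdot C_0=\delta(T)$.

The number $\mu_T^2\delta(T)$ is a diagonal entry of the inverse Cartan matrix.
The nonzero values of $\delta(T)$ are therefore
\begin{gather*}
 A_{n-1}:\ \tfrac{j(n-j)}n\ (0<j<n);\qquad
 D_n:\ 1,\ \tfrac j4\ (2\le j\le n-2),\ \tfrac n4;\\
 E_6:\ \tfrac12,\tfrac23,\tfrac56,\tfrac43;\qquad
 E_7:\ \tfrac12,\tfrac23,\tfrac34,\tfrac56,\tfrac78,1,\tfrac32;\qquad
 E_8:\ \tfrac12,\tfrac23,\tfrac34,\tfrac45,\tfrac56,\tfrac78,\tfrac89,1 .
\end{gather*}
The maximum is $\delta_i$, and we call $T$ \emph{maximal} if it attains it. The
maximal components of an even fiber are preserved by $\iota$. An odd fiber has
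two maximal components, which $\iota$ exchanges.

A \emph{selection} $S=\{T_1,\dots,T_s\}$ consists of one component $T_i$ of
each $F_i$. Put $\delta(S)=\sum\delta(T_i)$, $P_S=\sum P_{T_i}$ and
\begin{equation}\label{eq:HS}
 H_S=C_0+\chi F-\sum_i\omega_{T_i}\ \sim_\Q\ C_0+P_S+(\chi-\delta(S))F .
\end{equation}
This class has degree $1/\mu_{T_i}$ on $T_i$, and degree zero on $C_0$ and on
the unselected components. Moreover $H_S^2=\chi-\delta(S)$. By \eqref{eq:HS},
$H_S+nF$ is nef for $n\ge\max\{0,\delta(S)-\chi\}$.

\begin{proposition}\label{prop:cone}
The dual cone $\cC_\pi^\vee$ is generated by $F$ and the $H_S$. One has
$\cC_\pi=\NE(X)$ if and only if $\delta(\pi)\le\chi$.
\end{proposition}

\begin{proof}
By the Shioda--Tate formula, a class $D$ is determined by $D\cdot C_0$ and the
numbers $\mu_TD\cdot T$. In each $F_i$ these numbers add up to $D\cdot F$. Let
$D\in\cC_\pi^\vee$ be not proportional to $F$. After subtracting
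$(D\cdot C_0)F$ and rescaling, $D$ is a point of a product of simplices whose
vertices are the $H_S$. This proves the first claim. If $\delta(\pi)\le\chi$,
all $H_S$ are nef. Otherwise one of them has negative square.
\end{proof}

\subsection{A criterion for finite generation}
We call $S$ \emph{monic} if some positive multiple of $H_S$ has a section which
does not vanish identically on $C_0$.

\begin{proposition}\label{prop:fg}
If $\delta(S)\le\chi$, then $H_S$ is semiample if and only if $S$ is monic. If
every selection is monic, then $X$ is a Mori dream surface, whatever the value
of $\delta(\pi)$.
\end{proposition}

\begin{proof}
If $\delta(S)\le\chi$, the stable base locus of $H_S$ lies in the support of
$C_0+P_S$. This curve is connected and $H_S$ has degree zero on its components.
So a section which is nonzero on $C_0$ has no zero on it. The converse is
clear.

For the second claim, let $\Gamma=\Pic(X)\cap\cC_\pi^\vee$. The ring
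$B=\bigoplus_{D\in\Gamma}H^0(C_0,\OO_{C_0}(D))$ is the algebra of the monoid
$\{(D,a):D\in\Gamma,\ 0\le a\le D\cdot C_0\}$. The cone of this monoid is
generated by $(F,0)$, $(F,1)$ and the $(H_S,0)$. Thus $B$ is finite over the
subalgebra generated by $H^0(X,\OO_X(F))$ and by one section, nonzero on $C_0$,
for each $S$. The image of $\bigoplus_{D\in\Gamma}H^0(X,\OO_X(D))$ in $B$
contains this subalgebra, so it is finitely generated. Lift a finite set of
homogeneous generators to the Cox ring, and add the defining sections of $C_0$
and of the components of the $F_i$.

These elements generate the Cox ring, by induction on the degree with respect
to an ample class. Indeed, a section of a class $D\notin\Gamma$ is divisible by
one of the defining sections. A section of a class $D\in\Gamma$ becomes
divisible by the defining section of $C_0$ once a suitable polynomial in the
lifts is subtracted.
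\end{proof}

\subsection{Double covers of ruled surfaces}\label{sec:covers}
Choose a coordinate $t$ on the base with all $p_i$ finite, and a minimal
Weierstrass equation
\[
 y^2=x^3+a_2x^2+a_4x+a_6,\qquad \deg a_j\le j\chi .
\]
By Tate's algorithm \cite{Tat75}, after a local translation of $x$ the orders
of $a_2,a_4,a_6$ at $p_i$ are at least those in Table~\ref{table}. For
$I^*_{2m-4}$ and $III^*$ one moves a suitable root of the cubic to the origin.
For $IV$, $IV^*$, $II^*$ and $I^*_{2m-3}$ the listed order of $a_6$ is exact.
For $I_n^*$ with $n>0$ the listed order of $a_2$ is exact, and so is that of
$a_4$ if $n$ is even. These properties are unaffected by translations of order
at least $m_i$.

Choose \emph{levels} $0\le d_i\le m_i$ with $d=\sum d_i\le2\chi+1$, and put
$Q=\prod(t-p_i)^{d_i}$. After translating $x$ by a polynomial of degree at most
$2\chi$, we may assume that it agrees with the above local coordinate modulo
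$(t-p_i)^{d_i}$ for all $i$. Then $b_4=a_4/Q$ and $b_6=a_6/Q^2$ are
polynomials. With $\xi=x/Q$, $\eta=y/Q$, $w=1/\xi$ and $v=\eta/\xi^2$ we get
\begin{equation}\label{eq:W}
 \eta^2=Q\xi^3+a_2\xi^2+b_4\xi+b_6,\qquad v^2=w(Q+a_2w+b_4w^2+b_6w^3).
\end{equation}
Near $t=\infty$ the coordinates $w,v$ are replaced by
\begin{equation}\label{eq:infinity}
 \tilde w=t^{2\chi-d}w,\qquad \tilde v=t^{\chi-d}v .
\end{equation}
These equations define a finite double cover $W$ of a ruled surface, on which
the section $w=0$ has square $d-2\chi$. Let $\bar C=\{w=v=0\}\subset W$.

\begin{lemma}\label{lem:W}
The surface $W$ has only rational double points, and $X$ is its minimal
resolution $\phi\colon X\to W$. One has $\bar C^2=(d-2\chi)/2$. The curve
$Z=\phi^{-1}(\bar C)$ is connected. It contains $C_0$ and every $\Theta_i$ with
$d_i>0$, and it is negative semidefinite if $d\le2\chi$.
\end{lemma}

\begin{proof}
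Locally over the base, the form
$\Omega=dx\wedge dt/y=d\xi\wedge dt/\eta$ generates the dualizing sheaves of
both $X$ and $W$. Being regular on $X$, it has no pole along any divisor of any
normal birational model. Hence the conductor of $W$ is trivial and the
singularities of $W$ are canonical. The minimal resolution has relatively
trivial canonical class, so it equals $X$. Finally, $2\bar C$ is the pullback
of the section $w=0$, and $w=Q/x$ vanishes on $\Theta_i$ when $d_i>0$.
\end{proof}

\section{Sufficient conditions for the Mori dream property}\label{sec:positive}

\subsection{Direct images}
We use two standard results on smooth projective surfaces. First, if $N$ is a
nef and big $\Q$-divisor, then $H^1(K_X+\lceil N\rceil)=0$, with no normal
crossing assumption \cite[Theorem~5.1]{Sak84}. Second, if $L$ is nef,
$L^2\ge5$ and $|K_X+L|$ has a base point, then some effective divisor $E$ has
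$(L\cdot E,E^2)=(0,-1)$ or $(1,0)$ \cite[Theorem~1]{Rei88}.

Fix a selection $S$ and an integer $k\ge2$ such that $kP_S$ is integral. Then
$D=kH_S$ is integral. For $j\ge0$ put
\[
 \cE_j=\pi_*\OO_X(D-jC_0),\qquad
 \cG_j=\cE_j/\cE_{j+1}\subset\OO_{C_0}(D-jC_0)\simeq\OO_{\PP^1}(j\chi).
\]
Restriction to the generic fiber shows that $\cE_{k+1}=0$ and $\cG_{k-1}=0$,
and that the other $\cG_j$ with $j\le k$ are line bundles.

\begin{lemma}\label{lem:graded}
One has $\cG_0=\OO_{\PP^1}$, $\deg\cG_k\ge k(\chi-\delta(S))$, and
\[
 \deg\cG_j\ge j\chi-\sum_i\lfloor(j+1)\delta(T_i)\rfloor
 \qquad(1\le j\le k-2).
\]
If every nonzero $\cG_j$ has degree at least $-1$, then $S$ is monic.
\end{lemma}

\begin{proof}
Let $n\gg0$ and $L=D+nF-K_X$. Since $L-2F$ is nef, an effective divisor $E\ne0$
with $L\cdot E\le1$ is vertical, so $E^2$ is even. If $E^2=0$, then $E$ is a
sum of fibers and $L\cdot E\ge k\ge2$. Thus $|D+nF|$ has no base point, which
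gives $\cG_0=\OO_{\PP^1}$. The bound for $\cG_k=\cE_k$ follows from
\eqref{eq:HS}.

For $1\le j\le k-2$, put $V=\lfloor(j+1)P_S\rfloor$ and
$N=L-(j+1)(C_0+P_S)$. Numerically, $N$ is $(k-j-1)H_S$ plus a large multiple of
$F$, so it is nef and big. Hence $H^1(D-(j+1)C_0-V+nF)=0$, and every section of
$D-jC_0-V+nF$ on $C_0$ extends to $X$. It follows that $\cG_j$ contains
$\OO_{C_0}(D-jC_0-V)$. This is the stated bound, because
$V\cdot C_0=\sum\lfloor(j+1)\delta(T_i)\rfloor$.

Under the last hypothesis $H^1(\cE_1)=0$, so the section $1$ of $\cG_0$ lifts
to $\cE_0$.
\end{proof}

\subsection{Invariant selections}
When $\iota S=S$ only the even $j$ matter. For these, differentiation in $x$
gives a better bound.

\begin{proposition}\label{prop:invariant}
Suppose that $\iota T_i=T_i$ for all $i$. Put $e_i=m_i-1$ if $T_i$ is not
maximal and $F_i$ has lattice $A_1$, $D_{2m}$ or $E_7$, and put $e_i=m_i$
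otherwise. If $\sum e_i\le2\chi$, then $S$ is monic.
\end{proposition}

\begin{proof}
We first work near one fiber $F_i$. We assume $p_i=0$ and drop the index $i$
from $T_i$, $m_i$ and $e_i$.

\emph{Step 1: $\ord_T(y)<(e+1)\mu_T$.}
Write $\dv(y)=B-3C_0+V$, with $B$ horizontal and $V$ supported on the
nonidentity components. The curve $B$ lies in the fixed locus of $\iota$, so it
is smooth. It is thus the normalization of the curve $y=0$ on the Weierstrass
model. The latter has a plane curve singularity of the same $ADE$ type as the
fiber. Its delta invariant $\gamma$ is $m$ in type $A$, is $m+1$ in types $D$,
$E_6$, $E_7$, and is $4$ in type $E_8$. By adjunction the conductor is $V|_B$,
so $-V^2=V\cdot B=2\gamma$. The Cauchy--Schwarz inequality gives
\[
 \ord_T(y)/\mu_T=-V\cdot\omega_T\le\sqrt{2\gamma\,\delta(T)} .
\]
For $E_8$ this is at most $\sqrt8<3$. For the other types it is less than
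$m+1$, since $2\delta(T)<m+1$. When $e=m-1$, the list of values of $\delta(T)$
shows that $2\delta(T)\le m-1$, and the bound is less than $m$.

\emph{Step 2: the derivation $\partial=t^e\,\partial/\partial x$ of
$\C(X)/\C(t)$ does not decrease $\ord_T$.}
The vector field $\theta=y\,\partial/\partial x$ contracts the nowhere
vanishing form $\Omega$ to $dt$. At a general point of $T$ choose analytic
coordinates $(u,z)$ with $t=u^{\mu_T}$. Then $\theta$ is a unit times
$u^{\mu_T-1}\partial/\partial z$. By Step~1, $\partial=t^e\theta/y$ is a
holomorphic multiple of $\partial/\partial z$, which proves the claim.

\emph{Step 3.} Take $k$ even. The involution $\iota$ acts on the sheaves of
functions $\cE_j$, and it acts on $\cG_j$ by $(-1)^j$. Let $\cE_j^+$ be the
invariant part. Local sections of $\cE_0^+$ are polynomials in $x$ of degree at
most $k/2$, with regular coefficients. Since $\cG_0=\OO_{\PP^1}$, there is a
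local section $f$ which is monic of degree $k/2$.

We claim that $\partial$ preserves $\cE_0^+$. If $g$ is a local section with
$\partial g\ne0$, write $\dv(\partial g)+D=G^+-G^-$ near $F_i$, with $G^\pm$
effective and without common components. By Step~2, $G^-$ is supported on the
components of $F_i$ other than $T$. Then $0=D\cdot G^-\ge-(G^-)^2$, so $G^-=0$.

Consequently $\partial^lf$ is a local section of $\cE_{2l}$ for $l\le k/2$. Its
leading coefficient is a nonzero constant times $t^{le}$. Near an irreducible
fiber the same holds with $e=0$. Hence
$\deg\cG_{2l}\ge l(2\chi-\sum e_i)\ge0$. Therefore $H^1(\cE_1^+)=0$, and the
section $1$ of $\cG_0$ lifts to $\cE_0^+$.
\end{proof}

\subsection{Mori dream surfaces}
\begin{proposition}\label{prop:sufficient}
In each of the cases \textup{(b1)--(b5)} of Theorem~\ref{thm:main}, every
selection is monic.
\end{proposition}

\begin{proof}
We first show that $S$ is monic if
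\begin{equation}\label{eq:small}
 \sum_i\lfloor2\delta(T_i)\rfloor\le\chi+1
 \qquad\text{and}\qquad\delta(S)<\tfrac23(\chi+1).
\end{equation}
In Lemma~\ref{lem:graded}, the first inequality takes care of $\cG_1$, and
$\deg\cG_k\ge0$. For $j\ge2$ we have
\[
 (j+1)\delta(S)<\tfrac23(j+1)(\chi+1)
 =j\chi+2-\tfrac13(j-2)(\chi-2)\le j\chi+2 .
\]
So the remaining nonzero $\cG_j$ also have degree at least $-1$.

(b1) By \eqref{eq:ratio}, condition \eqref{eq:small} holds unless every $F_i$
has lattice $A_2$ or $E_6$ and every $T_i$ is maximal. In that case we can take
$k=3$. Then $\deg\cG_1\ge\chi-M\ge-1$, $\cG_2=0$ and $\deg\cG_3\ge0$.

(b2) Here $\delta(S)\le(\chi+2)/2<\frac23(\chi+1)$. If some $T_i$ is not
maximal, then $\sum\lfloor2\delta(T_i)\rfloor\le M-1$ and \eqref{eq:small}
holds. Otherwise $\iota S=S$, and Proposition~\ref{prop:invariant} applies
because $M\le2\chi$.

(b3) If $T_i\ne\Theta_i$, then $3\omega_{T_i}=2T_i+\iota T_i$. The function
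$y/(t-p_i)$ takes opposite constant values $c_i$ and $-c_i$ on $T_i$ and
$\iota T_i$. Since $2s\le3\chi+1$, there is a polynomial $b$ of degree at most
$3\chi$ with $b\equiv c_i(t-p_i)$ modulo $(t-p_i)^2$ for all these $i$. Then
$y-b$ is a section of $3H_S$ which is nonzero on $C_0$.

(b4) and (b5) Every selection is invariant. Proposition~\ref{prop:invariant}
applies, except in case (b5) when all $T_i$ are maximal. The $T_i$ then have
multiplicity one, and the discriminant groups of $A_1$, $D_{2m}$ and $E_7$ have
exponent two. So we can take $k=2$. We get $\cG_1=0$ and
$\deg\cG_2\ge2\chi-M\ge-1$.
\end{proof}

\section{Obstructions to the Mori dream property}\label{sec:negative}

\subsection{Divisors which are trivial near a curve}
We say that a $\Q$-divisor $A$ is \emph{trivial near} a curve if $kA=\dv(g)$
in a neighborhood of the curve, for some $k\ge1$ and some rational function
$g$. The following consequence of the Mori dream property can be used without
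knowing the Mori cone.

\begin{lemma}\label{lem:trivial}
Let $X$ be a Mori dream surface, and let $Y\subset X$ be a connected curve with
negative semidefinite intersection matrix. Then every $\Q$-divisor $A$
orthogonal to the components of $Y$ is trivial near $Y$.
\end{lemma}

\begin{proof}
A semiample divisor orthogonal to $Y$ is trivial near $Y$. Suppose that $Y$ is
negative definite. Add to an ample divisor an effective $\Q$-divisor supported
on $Y$, so that the sum $N$ is orthogonal to $Y$. Then $N$ is positive on all
other curves. As finitely many curves generate $\NE(X)$, the divisor $nN+A$ is
nef for $n\gg0$. Both $nN$ and $nN+A$ are semiample, so $A$ is trivial near
$Y$.

Otherwise $Y$ is the support of a nef divisor $N$ with $N^2=0$. It is then the
support of a fiber of the fibration defined by $N$. By the Hodge index theorem,
$N$ spans an extremal ray of the polyhedral nef cone. Hence $N^\perp$ is
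spanned by components of fibers of this fibration. Write $A\sim_\Q A_1+A_2$,
with $A_1$ supported on $Y$ and $A_2$ disjoint from $Y$. Then $A_1^2=0$, so
$A_1$ is proportional to $N$ and is trivial near $Y$.
\end{proof}

\subsection{Fibers which are not symmetric}
Fix levels with $d\le2\chi$, assume $p_1=0$, and consider three cases:
\begin{enumerate}
\item[(I)] $F_1$ has type $I^*_{2m_1-3}$ and $d_1=m_1$;
\item[(II)] $F_1$ has type $I_n$ and $0<2d_1<n$;
\item[(III)] $F_1$ has type $IV$ or $IV^*$ and $d_1=m_1$.
\end{enumerate}
In each case $a_2+b_4w+b_6w^2$ is a nonzero square modulo $t$. In (I) and (III)
it reduces to $b_6(0)w^2$. In (II) one has $a_2(0)\ne0$, and the discriminant
of the cubic is $Q^2\bigl(a_2^2(b_4^2-4a_2b_6)+O(t)\bigr)$ and has order
$n>2d_1$. By \eqref{eq:W}, the fiber of $W$ over $0$ is therefore a sum
$T+\iota T$ of two distinct curves.

\begin{proposition}\label{prop:log}
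Suppose that $T-\iota T$ is trivial near $\bar C$; this holds if $X$ is a Mori
dream surface.
\begin{enumerate}
\item In case \textup{(I)}, $d\le\chi+1$.
\item In case \textup{(II)}, $d\le\chi+d_1$. If $d=\chi+2$, then
$\Res_{t=0}\sqrt{a_2}\,dt/Q=0$.
\item In case \textup{(III)}, $2d\le3\chi+m_1$. If $F_1$ has type $IV^*$ and
$\ord_0a_4=3$, then $d\le\chi+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $\phi^*(T-\iota T)$ is orthogonal to the exceptional curves. Being
anti-invariant, it is orthogonal to $C_0$ too. So the hypothesis holds on a
Mori dream surface, by Lemmas~\ref{lem:W} and~\ref{lem:trivial}.

Let $\dv(g)=k(T-\iota T)$ near $\bar C$. Replacing $g$ by $g/\iota^*g$ and
doubling $k$, we may assume that
\begin{equation}\label{eq:norm}
 g\cdot\iota^*g=1,\qquad g|_{\bar C}=1 .
\end{equation}
In the completion at the generic point of $\bar C$, the series $\log g$ is
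anti-invariant. Thus
\[
 \log g=v\sum_{l\ge0}h_l(t)w^l,\qquad h_l\in\C(t).
\]
Suppose that a function $g$ satisfying \eqref{eq:norm} is a unit at a point of
$\bar C$. It has the form $u_0+u_1v$, with $u_0,u_1$ holomorphic in $(t,w)$ and
$u_0(t,0)=1$. Its logarithm is $\artanh(u_1v/u_0)$, so its coefficients $h_l$
are holomorphic at that point. For our $g$, it follows that the $h_l$ have no
finite pole except $0$. By \eqref{eq:infinity}, also
$\deg h_l\le(2l+1)\chi-(l+1)d$. Hence
\begin{equation}\label{eq:pole}
 \text{if $h_l$ has a pole of order $r>0$ at $0$, then }
 (l+1)d\le(2l+1)\chi+r .
\end{equation}

Let $o\in\bar C$ be the point over $0$. In each case we exhibit a meromorphic
germ $g_0$ at $o$ which satisfies \eqref{eq:norm} and has divisor supported on
the fiber. This divisor is then $k_0(T-\iota T)$. Some coefficient $h_l^0$ of
$g_0$ will have a pole, so $k_0\ne0$. As $g^{k_0}/g_0^k$ is a unit at $o$, the
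polar part of $h_l$ at $0$ is $k/k_0$ times that of $h_l^0$.

(I) The orders of $Q,a_2,b_4,b_6$ are $m_1$, $1$, at least $1$, and $0$. The
Newton polygon gives $v^2=b_6q_1q_2$, where
\[
 q_1=w(w+\tau),\qquad q_2=w^2+c_1w+c_0,
\]
the functions $\tau,c_1\in\C\{t\}$ vanish at $0$, and $\ord_0c_0=1$. Put
$\sigma=\sqrt{b_6}\,(q_1+q_2)/2$. Then $\sigma^2-v^2=b_6(q_1-q_2)^2/4$ is $t^2$
times a unit. Take $g_0=(\sigma+v)/(\sigma-v)$. The coefficient
$h_0^0=4/(c_0\sqrt{b_6})$ has a simple pole, so $d\le\chi+1$ by
\eqref{eq:pole}.

In the other two cases we take $g_0=(v+\sigma)/(v-\sigma)$, where
$\sigma=\lambda(t)w+\beta(t)w^2+\cdots$ is chosen so that $v^2-\sigma^2$ is
$Qw$ times a unit. Expanding $\log g_0=2\artanh(\sigma/v)$ gives
\[
 h_0^0=\frac{2\lambda}Q,\qquad
 h_1^0=\frac{2\beta}Q+\frac{2\lambda(\lambda^2-3a_2)}{3Q^2}.
\]

(II) Take $\sigma=w\sqrt{a_2+b_4w+b_6w^2}$, so that $v^2-\sigma^2=Qw$. Then
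$h_0^0=2\sqrt{a_2}/Q$ has a pole of order $d_1$, and $d\le\chi+d_1$. If
$d=\chi+2$, the form $h_0\,dt$ is regular away from $0$, including at infinity.
So its residue at $0$ vanishes.

(III) Take $\sigma=\lambda w+\beta w^2$ with $\beta^2=b_6$ and
$2\lambda\beta=b_4$. Then $\beta(0)\ne0$, $\lambda(0)=0$, and $t^{m_1}$ divides
both $a_2$ and $\lambda^2$. So $v^2-\sigma^2=w(Q+(a_2-\lambda^2)w)$ has the
required form, and $h_1^0$ has a pole of order exactly $m_1$. This gives
$2d\le3\chi+m_1$. For type $IV^*$ with $\ord_0a_4=3$ we have $\ord_0\lambda=1$.
Then $h_0^0$ has a simple pole, and $d\le\chi+1$.
\end{proof}

\begin{corollary}\label{cor:necessary}
Statements \textup{(c1)--(c3)} and \textup{(d)} of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Let $F_1$ be the fiber in question. If (c1) or (c3) fails, choose levels with
$d_1=m_1$ and $d=\min\{M,2\chi\}$. This is possible because $m_1\le2\chi$. If
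(c2) fails, choose levels with $d_1=1$ and $d=\chi+2$. Since $\chi\ge3$, each
choice contradicts Proposition~\ref{prop:log}.

For (d), suppose that $M>2\chi$. By (c3) there is no fiber $IV$ or $IV^*$, so
we may assume that $F_1$ has type $I_n$ with $n\ge3$. Choose levels as in (II)
with $d=2\chi$. Then $W$ is a double cover of $\PP^1\times\PP^1$. The function
$g$ in \eqref{eq:norm} has divisor $k(T-\iota T)+G$, where $G$ is disjoint from
$\bar C$ and $\iota G=-G$. The components of $G$ lie over curves on which $w$
is constant. We have $G\ne0$, since otherwise $g$ would be a function of $t$,
and hence invariant. A component of $G$ is not preserved by $\iota$. So it is a
section of $\pi$ different from its inverse, and its order is at least three.

Torsion sections inject into the component group of an additive fiber. Such a
fiber $F_j$ would therefore have type $I^*_{2m_j-3}$. By (c2),
$m_j\le M-m_1\le\chi$. Then (c1) gives $M\le\chi+1$, a contradiction. So $\pi$
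is semistable.
\end{proof}

\subsection{Nef isotropic divisors}
\begin{proposition}\label{prop:isotropic}
Suppose that $\delta(\pi)=\chi$ and that no fiber has type $IV$ or $IV^*$. Then
all nef isotropic divisors are semiample if and only if all $F_i$ are even.
\end{proposition}

\begin{proof}
By the Hodge index theorem and Proposition~\ref{prop:cone}, the nef isotropic
rays are spanned by $F$ and by the $H_S$ with all $T_i$ maximal. If all fibers
are even, these selections are invariant and $M=2\chi$. Then $H_S$ is semiample
by Propositions~\ref{prop:invariant} and~\ref{prop:fg}.

Conversely, suppose that these $H_S$ are semiample and that some fiber is odd.
Take the levels $d_i=m_i$, and let $T_i$ be a component of $F_i$ not contracted
by $\phi$. We check that $T_i$ is maximal. For general $c$, the curve $\xi=c$
meets $F_i$ only along $T_i\cup\iota T_i$. So the part of $\dv(x-cQ)$ in $F_i$
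is $\omega_{T_i}+\omega_{\iota T_i}$. Comparing coefficients at $T_i$ gives
\[
 m_i=-(\omega_{T_i}+\omega_{\iota T_i})\cdot\omega_{T_i}\le2\delta(T_i).
\]
This settles the even fibers. For type $I_{2m_i+1}$, the equality says that
$T_i$ has cyclic distance $m_i$ from $\Theta_i$. For type $I^*_{2m_i-3}$ we saw
that $\iota T_i\ne T_i$, and $\iota$ moves only the maximal components.

Let $F_j$ be odd, let $S=\{T_1,\dots,T_s\}$, and obtain $S'$ from $S$ by
replacing $T_j$ with $\iota T_j$. Both $H_S$ and $H_{S'}$ are semiample and
orthogonal to $Z$. So $H_S-H_{S'}=\omega_{\iota T_j}-\omega_{T_j}$ is trivial
near $Z$. Its image on $W$ is a nonzero multiple of $T_j-\iota T_j$. Thus
Proposition~\ref{prop:log} applies to every odd fiber, with $d=M$.

By \eqref{eq:ratio}, $M\ge3\chi/2>\chi+1$. Hence every odd fiber has type
$I_{2m_j+1}$ with $m_j\ge M-\chi\ge2$. In particular \eqref{eq:ratio} is strict
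for this fiber, and $M>3\chi/2$. The positive integer $2\chi-M$ is the sum of
the numbers $m_j/(2m_j+1)<1/2$ over the odd fibers. So there are at least three
odd fibers, and $M\ge3(M-\chi)$. This contradicts $M>3\chi/2$.
\end{proof}

\subsection{Surfaces with four nonreduced fibers}
\begin{proposition}\label{prop:E8}
If $X$ is a Mori dream surface and $F_1,\dots,F_4$ have type $II^*$, then
$M\le2\chi$.
\end{proposition}

\begin{proof}
Suppose that $M>2\chi$. Counting Euler numbers gives $12\chi\ge40$. So
$\chi\ge4$ and $M\ge9$, and there is a fifth reducible fiber. Choose levels
with $d_1=\dots=d_4=2$, $d_5\ge1$ and $d=2\chi+1$.

The curve $\xi=0$ on $W$ has square $-2$ and equation $\eta^2=b_6$. The
polynomial $b_6$ has simple zeros at $p_1,\dots,p_4$. So this curve is integral,
and $\xi,\eta$ are local coordinates on $W$ at its points over $p_1,\dots,p_4$.
Its strict transform $E$ has $E^2\le-2$ and is disjoint from $Z$. In each of
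$F_1,\dots,F_4$ it meets a single component, transversally at one point.

For distinct $a,b\le4$, let $Y$ be the cycle formed by $C_0$, $E$ and the two
chains joining them in $F_a$ and $F_b$. All its components have square at most
$-2$, and $C_0^2\le-3$. So $Y$ is negative definite. Let $i,j\le5$ be two
further indices. By Lemma~\ref{lem:trivial}, there is a function $g$ with
divisor $k(\Theta_i-\Theta_j)$ near $Y$. It is a nonzero constant on the union
of $E$ and the two chains. On $C_0$ it is a multiple of
$\bigl((t-p_i)/(t-p_j)\bigr)^k$. This last function therefore takes the same
value at $p_a$ and $p_b$.

Now move $p_4$ to infinity and take $b=4$. We get $|p_a-p_i|=|p_a-p_j|$ for all
distinct $a,i,j\in\{1,2,3,5\}$ with $a\le3$. Then $p_1,p_2,p_3,p_5$ are four
mutually equidistant points of the plane, which is impossible.
\end{proof}

\begin{proposition}\label{prop:D}
If $X$ is a Mori dream surface and $F_i$ has type $I^*_{2m_i-4}$ for $i\le4$,
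then $M\le2\chi+1$.
\end{proposition}

\begin{proof}
Suppose that $M\ge2\chi+2$ and that $m_1\le m_2,m_3,m_4$. Consider levels with
$1\le d_i\le m_i-1$ for $i\le4$. With $d_1=1$, the sum $d$ takes all values in
$[4,M-m_1-2]$. With $d_1=m_1-1$, it takes all values in $[m_1+2,M-4]$. These
intervals overlap, because $M\ge4m_1$ and $m_1\ge2$. So we may choose
$d=2\chi-2$ with $d_1\in\{1,m_1-1\}$.

For $i\le4$, the right-hand sides of \eqref{eq:W} are divisible by $t-p_i$. The
fiber of $W$ is thus $2T_i$, where $T_i$ is a line with coordinate $\xi$. Near
$p_1$ write $\eta^2=(t-p_1)f(t,\xi)$. If $d_1=1$, then $f(p_1,\xi)$ is the
cubic of Tate's algorithm, which has no triple root. If $d_1=m_1-1>1$, it is a
quadratic with simple roots, by the exact orders of $a_2$ and $a_4$. In both
cases it has two distinct roots $\alpha,\alpha'$, and $W$ is singular at the
corresponding points. So on $X$ the curve $T_1$ meets two fiber components
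$N,N'$ at $\xi=\alpha,\alpha'$, and both are disjoint from $Z$.

We claim that $Y=Z\cup T_1\cup\dots\cup T_4$ is negative semidefinite. The
neighbors of $T_i$ in $F_i$ have total multiplicity four. Only one of them lies
in $Z$, and it has multiplicity at most two. Contract the vertical components
of $Z$. On the resulting surface we get $C_0^2=-1$, $C_0\cdot T_i=1/2$ and
$T_i^2\le-1$. Thus $2C_0+\sum_{i\le4}T_i$ has nonpositive degree on each of its
components, and the claim follows.

By Lemma~\ref{lem:trivial}, there is a function $g$ with divisor $k(N-N')$ near
$Y$. Its norm $g\cdot\iota^*g\in\C(t,w)$ is a unit along $w=0$. After scaling,
the norm equals $1+c(t)w+O(w^2)$, where $c$ is a polynomial of degree at most
$2\chi-d=2$ by \eqref{eq:infinity}. The norm is constant on $T_2,T_3,T_4$, so
$c=0$. On $T_1$, however, it equals
$\bigl((1-\alpha w)/(1-\alpha'w)\bigr)^{2k}$. Hence
$c(p_1)=2k(\alpha'-\alpha)\ne0$, a contradiction.
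\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (a) consists of Propositions~\ref{prop:cone} and~\ref{prop:isotropic}.
Part (b) follows from Propositions~\ref{prop:sufficient} and~\ref{prop:fg}.
Parts (c) and (d) are Corollary~\ref{cor:necessary} together with
Propositions~\ref{prop:E8} and~\ref{prop:D}. \qed

\section{The classification of root lattices}\label{sec:lattice}

Fix $\chi\ge3$ and a root lattice $R\ne0$ with $M\le2\chi$. Assign to each
summand of $R$ its Kodaira type other than $III$ and $IV$.

\begin{lemma}\label{lem:family}
The family $\cF_R$ is nonempty and irreducible, and its very general member has
finite Mordell--Weil group.
\end{lemma}

\begin{proof}
Consider distinct points $p_1,\dots,p_s\in\C$ and polynomials $a_2,a_4,a_6$,
with $\deg a_j\le j\chi$, which vanish at each $p_i$ at least to the orders in
Table~\ref{table}. For type $I_n$ we require $a_2(p_i)\ne0$. For type
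$I_{2m+1}$ we also require that $a_4^2-4a_2a_6$ vanish to order at least
$2m+1$, which prescribes one more Taylor coefficient of $a_6$.

Choose the $p_i$, then $a_2$, then $a_4$, then $a_6$. For $j=1,2,3$, at most
$jM\le2j\chi$ initial Taylor coefficients of $a_{2j}$ are prescribed in total.
So these data form a nonempty irreducible variety, and at any given $p_i$ the
first unprescribed coefficient of $a_{2j}$ can be varied freely. By Tate's
algorithm, the general member has the assigned fiber at each $p_i$. By
Bertini's theorem, applied to the variation of $a_6$, its Weierstrass model is
smooth outside these fibers. So it belongs to $\cF_R$. Conversely, every member
of $\cF_R$ has such an equation, by Section~\ref{sec:covers} with $d_i=m_i$.

The general member has nonconstant $j$-invariant. This is clear if $j$ has a
pole at $p_1$. Otherwise $j(p_1)$ does not depend on $a_6$, whereas the value
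of $j$ at a general point does.

Take such a member. The space of short Weierstrass equations has dimension
$10\chi+2$, and the isomorphism classes in it have dimension four. The base of
the semiuniversal deformation of a rational double point has dimension equal to
the rank of its root lattice. So the persistence of all the singular points
imposes at most $\rk R$ conditions. Nearby surfaces satisfying them lie in
$\cF_R$, which thus has at least $10\chi-2-\rk R$ moduli.

By Kloosterman's theorem \cite[Theorem~1.1]{Klo07}, for $2\le r\le10\chi$ the
locus of surfaces with nonconstant $j$ and $\rho\ge r$ has dimension $10\chi-r$
in moduli. Apply this with $r=\rk R+3\le8\chi+3$. It follows that the very
general member of $\cF_R$ has $\rho=\rk R+2$. By the Shioda--Tate formula, its
Mordell--Weil group is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Lemma~\ref{lem:family} gives the first assertion and the implication
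(1)$\Rightarrow$(2). The implication (3)$\Rightarrow$(1) consists of cases
(b4), (b1) and (b2) of Theorem~\ref{thm:main}.

Suppose that (3) fails. Then some fiber is not symmetric and $M\ge\chi+2$.
Moreover $M\ge\chi+3$ if all fibers are even. We show that the general member
of $\cF_R$ is not a Mori dream surface, which also proves
(2)$\Rightarrow$(3).

If there is a fiber $I^*_{2m-3}$, then $m\le M\le2\chi$, and (c1) excludes
every member. If there is a fiber $IV^*$, then $a_4$ has order exactly three
there for the general member. This member is excluded by
Proposition~\ref{prop:log}(3), with $d_i=m_i$ for all $i$.

In the remaining case we may assume that $F_1$ has type $I_n$ with $n\ge3$, and
that $n$ is odd if any fiber is odd. Levels with $0<2d_1<n$ reach every sum $d$
from $1$ to $M$ when $n$ is odd, and from $1$ to $M-1$ when $n$ is even. So we
can choose such levels with $d=\chi+2$. By Proposition~\ref{prop:log}(2), a
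Mori dream member satisfies
\[
 \Res_{t=p_1}\frac{\sqrt{a_2}\,dt}{Q}=0 .
\]
For fixed $p_1,\dots,p_s$, this is a nontrivial linear condition on the first
$d_1$ Taylor coefficients of $\sqrt{a_2}$ at $p_1$. At the other points, $a_2$
is subject to at most $M-m_1\le2\chi-d_1$ linear conditions. So these $d_1$
coefficients range over a dense subset of $\C^{d_1}$. The square of the residue
is therefore a nonzero regular function on the irreducible parameter space of
Lemma~\ref{lem:family}. No member outside its zero locus is a Mori dream
surface.
\end{proof}

\end{document}
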